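\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\cE{\mathcal E}
\def\cX{\mathcal X}
\def\cR{\mathcal R}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Large deviations for the particle system of an irregular porous media type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Summary:} We study $N$ particles on the $d$-dimensional torus whose diffusion coefficient is a function of the density of neighbours at distance of order $\eps$. The macroscopic equation is $\partial_t u\in\frac12\Delta\beta(u)$. The monotone graph $\beta$ may vanish on an interval, have flat pieces and jump, as in the Heaviside model of self-organized criticality. Under a lower bound on $\beta$ at infinity, we prove a full large deviation principle with an explicit rate function, in every dimension and whenever $\eps\to0$ and $N\eps^d\to\infty$. The upper bound comes from compensated compactness for a truncated energy, and the lower bound from a non-linear Cole--Hopf duality. Neither uses an invariant measure.

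\smallskip
{\bf Key words}: singular degenerate porous media type equation, moderate interaction, large deviations, skeleton equation, self-organized criticality.

\smallskip
{\bf 2020 AMS-classification}: 60F10, 60K35, 60H30, 35K65, 82C22.

\section{Introduction}

This paper is about the microscopic origin of the equation
\begin{equation}\label{PME}
\partial_t u\in\tfrac12\Delta\beta(u)\quad\text{on } Q:=[0,T]\times\T,\qquad u(0,\cdot)=u_0,
\end{equation}
where $\T=\R^d/\mathbb Z^d$, $d\ge1$, and $u_0$ is a probability density. The following is in force throughout.

\begin{Assumption}\label{A}
\begin{itemize}
\item $\beta:\R_+\to\R_+$ is non-decreasing and $\beta(0)=\beta(0+)=0$.
\item There are $m>1-\frac1d$ and $c_0,r_0>0$ such that $\beta(r)\ge c_0r^m$ for $r\ge r_0$.
\end{itemize}
\end{Assumption}

Without loss of generality $m\le1$. We fill the jumps of $\beta$, so that $s\in\beta(r)$ means $\beta(r-)\le s\le\beta(r+)$, with $\beta(0-)=0$. There is no continuity, no strict monotonicity and no upper bound in Assumption \ref{A}. It covers all porous media equations, fast diffusion with exponent above $1-\frac1d$, the Stefan problem with one or two phases, and
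\begin{equation}\label{Heav}
\beta(r)=r\,H(r-e_c),\qquad e_c>0,
\end{equation}
where $H$ is the Heaviside function. The last example is a continuum model of self-organized criticality \cite{BJ}: matter moves only where its density has reached the critical value $e_c$.

Write $\beta(r)=r\Phi^2(r)$. On the real line, Blanchard, R\"ockner and Russo \cite{BlRR} and Barbu, R\"ockner and Russo \cite{BRR} represented \eqref{PME} by the non-linear diffusion
\begin{equation}\label{NLSDE}
dY_t=\Phi(u(t,Y_t))\,dW_t,\qquad u(t,\cdot)=\text{density of }Y_t .
\end{equation}
Their aim was a microscopic description of the avalanche dynamics \eqref{Heav}. Existence and uniqueness for such diffusions have since been studied in all dimensions, see \cite{BR20,BR23}. However, \eqref{NLSDE} still contains the macroscopic unknown $u$. The closed microscopic model is the following system, which Belaribi, Cuvelier and Russo \cite{BCR} proposed and simulated for irregular $\beta$.

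Let $J\ge0$ be an even Schwartz function on $\R^d$ with integral one, for instance a Gaussian. Let $J_\eps$ be the periodization of $\eps^{-d}J(\cdot/\eps)$, and let $K_\eps=J_\eps*J_\eps$. For $1\le i\le N$,
\begin{equation}\label{PS}
\left\{\begin{aligned}
&dX^i_t=\sigma^i_t\,dW^i_t,\qquad (\sigma_t^i)^2\,v^i_t\in\beta(v_t^i),\\
&v^i_t=(K_\eps*\mu^N_t)(X^i_t),\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t}.
\end{aligned}\right.
\end{equation}
The $W^i$ are independent $d$-dimensional Brownian motions, the $\sigma^i\ge0$ are progressively measurable, and the $X_0^i$ are independent with density $u_0$. For continuous $\beta$ this just says $\sigma^i_t=\Phi(v^i_t)$.

For fixed $N$ the $\sigma^i$ are bounded, because $K_\eps(0)/N\le v^i_t\le K_\eps(0)$. Weak solutions exist: one approximates $\beta$ by continuous functions and passes to the limit in the martingale problem, using that the graph of $\beta$ is closed and has convex values. We do not need uniqueness. For each $N$ we fix an arbitrary weak solution, on a probability space with measure $P_N$.

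We regard $\mu^N$ as a random element of $\cX=C([0,T];\mathcal P(\T))$, where $\mathcal P(\T)$ carries the weak topology.

\begin{defi}\label{Drate}
For $\mu\in\cX$ let $\mathcal A(\mu)$ be the set of pairs $(\eta,f)\in L^1(Q)\times L^1(Q;\R^d)$ such that $\mu_t(dx)dt$ has a density $u$ and
\begin{equation}\label{SK}
\partial_tu=\tfrac12\Delta\eta-\dv f\ \text{ in the sense of distributions},\qquad \eta\in\beta(u)\ \text{ a.e.}
\end{equation}
The {\bf energy} of $(\eta,f)$ is $\cE(\eta,f)=\frac12\iint_Q|f|^2/\eta$, with $0/0=0$. We set
\[
I(\mu)=\Ent(\mu_0\,|\,u_0)+\inf\{\cE(\eta,f):(\eta,f)\in\mathcal A(\mu)\},
\]
where $\Ent$ denotes relative entropy and $\inf\emptyset=\infty$.
\end{defi}

\begin{theo}\label{Main}
Let $\eps=\eps_N\to0$ with $N\eps^d\to\infty$. The function $I$ has compact level sets, and the infimum defining it is attained when $I(\mu)<\infty$. For every closed $F\subset\cX$ and every open $O\subset\cX$,
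\[
\limsup_{N\to\infty}\frac1N\log P_N(\mu^N\in F)\le-\inf_FI,\qquad
\liminf_{N\to\infty}\frac1N\log P_N(\mu^N\in O)\ge-\inf_OI .
\]
\end{theo}

\begin{cor}\label{Cor}
\begin{enumerate}
\item The only zero of $I$ is the unique distributional solution $u\ge0$ of \eqref{PME}. For every neighbourhood $O$ of $u$ there is $c>0$ such that $P_N(\mu^N\notin O)\le e^{-cN}$ for large $N$.
\item Let $e_c=\sup\{r:\beta(r)=0\}$ and $I(\mu)<\infty$. If $\mu_{t_0}$ has a density $g$, which is the case for $t_0=0$ and for a.e.\ $t_0$, then $\mu_t\ge(g\wedge e_c)\,dx$ for all $t\ge t_0$.
\end{enumerate}
\end{cor}

The second statement is a rigidity property of the critical state. Once a region has reached the critical density, a later macroscopic dip below that density has infinite rate.

\begin{rem}
\begin{enumerate}
\item Let $(\eta,f)\in\mathcal A(\mu)$ have finite energy and put $\chi=\sqrt{\eta/u}\in\Phi(u)$. By the superposition principle \cite{Tr}, $\mu$ is the flow of marginals of a solution of $dY_t=\chi(t,Y_t)(dW_t+\theta_t\,dt)$ with $\frac12\E\int_0^T|\theta_t|^2dt=\cE(\eta,f)$. So the dynamical part of $I$ is the cost of steering the non-linear diffusion \eqref{NLSDE} along $\mu$.
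\item The condition $N\eps^d\to\infty$ cannot be dropped. In the case \eqref{Heav}, if $N\eps^d<\|J\|_2^2/e_c$ then every $v^i_t$ exceeds $e_c$, and the particles are independent Brownian motions.
\item We do not treat bounded $\beta$, nor the empirical measure of whole trajectories.
\end{enumerate}
\end{rem}

Moderately interacting diffusions go back to Oelschl\"ager \cite{Oe}. For interaction through the diffusion coefficient, Jourdain and M\'el\'eard \cite{JM} proved propagation of chaos with smooth non-degenerate coefficients and slowly vanishing $\eps$. For discontinuous $\beta$, convergence was taken as a working hypothesis in \cite{BCR}, and the recent paper \cite{BIR} still refers to numerical evidence for it. Kim and Park \cite{KP} obtained the law of large numbers in the whole range $N\eps^d\to\infty$ for a different system, which interacts through the drift and is a gradient flow. Their limits are the porous media equations of exponent at least $2$ and the Hele-Shaw problem.

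Large deviations for mean field interactions are classical \cite{DG,BDF}; see \cite{DSVZ} for rank-based diffusions on the line. When the limit equation is local, the method of \cite{KOV} relies on an explicit reversible measure and gives the lower bound only at smooth paths. For the zero-range process, the gap between the two bounds was left open in \cite{BKL} and closed by Fehrman and Gess \cite{FG}, see also \cite{FGH}. They proved well-posedness of \eqref{SK} with $f=\sqrt\eta\,\theta$, $\theta\in L^2$, in a class of solutions with finite entropy dissipation. Their $\beta$ is strictly increasing and $C^1$ on $]0,\infty[$, and satisfies further structural conditions. The results closest to Theorem \ref{Main} are those of Gess and Heydecker \cite{GH1,GH2}, who treat power laws $\beta$ by means of a rescaled reversible zero-range process.

Two difficulties separate \eqref{PS} from these works.
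\begin{enumerate}
\item No invariant measure or Dirichlet form is available, and under \eqref{Heav} the system can freeze. We must nevertheless prove $\eta\in\beta(u)$ for all changes of measure with entropy $O(N)$, under which the $H^{-1}$ norm is not controlled. We replace that norm by a truncated energy, whose gradient is the partial balayage of \cite{GS}. The resulting inequality is a form of the duality estimate of \cite{PS}, and we conclude by compensated compactness \cite{Ta} and Minty's argument. A different truncation serves a similar purpose in \cite{CDM}.
\item The lower bound requires approximating every solution of \eqref{SK} by solutions with smooth controls, without increasing the energy. We have no uniqueness theory for \eqref{SK}, and the energy is singular on the frozen phase. We construct the control as $\nabla\log\varphi$, where $\varphi$ solves a backward equation whose coefficient is a difference quotient of $\beta$ between the approximation and the given path. This combines the classical duality proof of uniqueness (see \cite[Chapter 6]{Va}), the logarithmic transformation \cite{Fl}, and a forward--backward fixed point as in \cite{LL}. The outcome, Theorem \ref{Dens}, extends the approximation theorem of \cite{FG} to graphs and to merely distributional solutions.
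\end{enumerate}

Section 2 fixes notation. Section 3 introduces the truncated energy. Section 4 is deterministic and ends with Theorem \ref{Dens}. Section 5 contains the probabilistic part and the proofs of Theorem \ref{Main} and Corollary \ref{Cor}.

\section{Preliminaries}

We write $\iint$ for Lebesgue integrals over $Q$, $\|\cdot\|_p$ for $L^p$ norms, and $\|\nu\|$ for the total variation of a measure. Convolutions and gradients act on $x$ only, and $z^-=\max(-z,0)$. We put $\kappa=m-1+\frac1d\in\,]0,\frac1d]$.

Let $\Gamma\subset\R_+^2$ be the graph of $\beta$. Every line $r+s=\text{const}\ge0$ meets $\Gamma$. Hence, for $r',s'\ge0$,
\begin{equation}\label{Minty}
(s'-s)(r'-r)\ge0\ \text{ for a dense set of }(r,s)\in\Gamma\quad\Longrightarrow\quad(r',s')\in\Gamma .
\end{equation}

We fix smooth functions $\beta_n$ with $\beta_n(0)=0$ and $0<\inf\beta_n'\le\sup\beta_n'<\infty$, such that:
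\begin{itemize}
\item[(B1)] for each $k$, the points of the graph of $\beta_n$ in $[0,k]^2$ approach $\Gamma$ uniformly as $n\to\infty$;
\item[(B2)] $\beta_n(r)\le b(r)$ for $r\ge0$, and $\beta_n(r)\ge c_1r^m$ for $r\ge r_1$. Here $c_1,r_1>0$ and the finite increasing function $b\ge1$ do not depend on $n$, and the same bounds hold on $\Gamma$.
\end{itemize}
It suffices to smooth slightly the bi-Lipschitz function with graph $\{(r+\frac sn,s+\frac rn):(r,s)\in\Gamma\}$, $n\ge2$.

Let $(e_j)_{j\ge1}$ be smooth functions with dense span in $C(Q)$ and $|e_j|,|\nabla e_j|\le1$. We set
\[
D(z)=\sum_j2^{-j}\Big(\iint z\,e_j\Big)^2 .
\]
Then $D^{1/2}$ is a seminorm, and it metrizes every compact subset of $\cX$.

For $\delta>0$ let $Y_\delta=(1-\delta\Delta)^{-1}$. This is the convolution with an even probability density, again denoted by $Y_\delta$, whose first moment is $O(\sqrt\delta)$.

We use two standard facts about entropy, as in the weak convergence approach \cite{BDF}.

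\begin{lemma}\label{Lent}
\begin{enumerate}
\item[(a)] Let $W$ be a multidimensional $(\mathcal F_t)$-Brownian motion under $P$, and let $\Ent(\tilde P|P)<\infty$. There is a progressively measurable $\theta$ such that $W-\int_0^\cdot\theta\,dt$ is a $\tilde P$-Brownian motion and
\[
\Ent(\tilde P|P)\ge\Ent(\tilde P_{|\mathcal F_0}|P_{|\mathcal F_0})+\tfrac12\tilde\E\int_0^T|\theta_t|^2dt .
\]
\item[(b)] Let $\pi_N$ be laws on $\T^N$ under which the empirical measure converges in law to a random $\mu_0$. Then $\E\Ent(\mu_0|u_0)\le\liminf\frac1N\Ent(\pi_N|u_0^{\otimes N})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) is Girsanov's theorem under a finite entropy condition, see \cite{Le}. The inequality follows from the entropy inequality, applied conditionally on $\mathcal F_0$ to the stopped exponential martingales of $\theta$.

(b) For $\chi_1,\dots,\chi_k\in C(\T)$ let $F(\rho)=\max_j\big(\int\chi_jd\rho-\log\int e^{\chi_j}u_0\big)$. Under $u_0^{\otimes N}$, the expectation of $e^{NF}$ at the empirical measure is at most $k$. So the entropy inequality bounds $\E F(\mu_0)$ by the right-hand side. Now let $F$ increase to $\Ent(\cdot|u_0)$.
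\end{proof}

\section{An obstacle problem and a truncated energy}

Let $G=(1-\Delta)^{-1}$ and $\|p\|_{-1}^2=\int p\,Gp$. For $M\ge1$ and a finite measure $\rho\ge0$ on $\T$, define
\[
\Psi_M(\rho)=\max\Big\{\int Gp\,d\rho-\tfrac12\|p\|_{-1}^2:\ p\in L^\infty(\T),\ 0\le p\le M\Big\},
\]
and let $\Pi_M\rho$ be the maximizer.

\begin{lemma}\label{LPsi}
\begin{enumerate}
\item[(a)] The maps $\rho\mapsto\Psi_M(\rho)$ and $\rho\mapsto G\Pi_M\rho\in C^1(\T)$ are weakly continuous.
\item[(b)] If $\rho\in L^2(\T)$, then $\Pi_M\rho\ge\rho\wedge M$ and $\int\Pi_M\rho\le\int\rho$. If moreover $\int\rho\le1$, then
\[
0\le\Psi_M(\rho)\le CM^{1-1/d},\qquad\|G\Pi_M\rho\|_{C^1}\le CM^{1-1/d}.
\]
\item[(c)] If $\rho,\rho'\in L^2(\T)$, then
\[
0\le\Psi_M(\rho')-\Psi_M(\rho)-\int(\rho'-\rho)\,G\Pi_M\rho\le\tfrac12\|\rho'-\rho\|_{-1}^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\{0\le p\le M\}$ is weak$^*$ compact, and $G$ maps it continuously into $C^1$. The maximized expression is jointly continuous in $(\rho,p)$ and strictly concave in $p$. This gives existence and uniqueness of the maximizer, and (a).

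For $\rho\in L^2$, $\Pi_M\rho$ is the $H^{-1}$ projection of $\rho$ on this convex set, and $2\Psi_M(\rho)=\|\rho\|^2_{-1}-\|\rho-\Pi_M\rho\|_{-1}^2$. So $\Psi_M$ is convex with $1$-Lipschitz gradient $\Pi_M$, which is (c).

For (b), let $p=\Pi_M\rho$ and $w=G(\rho-p)\in H^2$. By optimality, $p=M$ on $\{w>0\}$ and $p=0$ on $\{w<0\}$. Testing $w-\Delta w=\rho-p$ with $w^-$ gives $w\ge0$, whence $\int p\le\int\rho$. On $\{w=0\}$ we have $\Delta w=0$ a.e., so $p=\rho$ there. Thus $p\ge\rho\wedge M$. Finally, the kernel of $G$ and its gradient are $O(|x|^{1-d})$. Splitting the convolution at $|x|=M^{-1/d}$ gives the last bounds.
\end{proof}

\begin{lemma}\label{Ltail}
Let $u,\eta,\lambda\ge0$ and $f$ belong to $L^2(Q)$, with $\eta\in L^2(0,T;H^1)$ and $\partial_tu=\frac12\Delta\eta-\dv f-\lambda$. Suppose $u(0)\in L^2$ and $\int u(0)\le1$. Then
\[
\iint_{\{u>M\}}\eta\le CM^{-1/d}\big(1+\|\eta\|_1+\|f\|_1\big).
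\]
\end{lemma}
\begin{proof}
Let $p=\Pi_Mu$ and $\phi=Gp\ge0$, so that $\Delta\phi=\phi-p$. The curve $u$ is absolutely continuous in $H^{-1}$. Therefore
\[
\frac d{dt}\Psi_M(u)=\int\Big(\tfrac12\eta(\phi-p)+f\cdot\nabla\phi-\lambda\phi\Big).
\]
Integrate in time, and use $p=M$ on $\{u>M\}$ together with Lemma \ref{LPsi}(b).
\end{proof}

We also need a localized form of this computation. Let $\zeta:Q\to[0,1]$ be smooth, let $\rho\in\cX$, and let $\nu$ and $f$ be a scalar and a vector measure on $Q$. With $\phi_t=G\Pi_M(\zeta_t\rho_t)$, define
\begin{align*}
\cR_{M,\zeta}(\rho,\nu,f)={}&2\Psi_M(\zeta_0\rho_0)-2\Psi_M(\zeta_T\rho_T)+2\int_Q\phi\,\partial_t\zeta\,d\rho_t\,dt\\
&+\int_Q(\zeta\phi+2\nabla\zeta\cdot\nabla\phi+\phi\Delta\zeta)\,d\nu+2\int_Q\nabla(\zeta\phi)\cdot df .
\end{align*}
By Lemma \ref{LPsi}(a), $\cR_{M,\zeta}$ is sequentially continuous under convergence of $\rho$ in $\cX$ and weak convergence of $\nu$ and $f$. If $u,\eta,f$ are smooth in $x$ and $\partial_tu=\frac12\Delta\eta-\dv f$, then differentiating $\Psi_M(\zeta u)$ gives
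\begin{equation}\label{Rid}
\iint\zeta\,\eta\,\Pi_M(\zeta u)=\cR_{M,\zeta}(u,\eta,f).
\end{equation}
So this particular product is weakly continuous. The next lemma compares it with the ordinary product.

\begin{lemma}\label{LR}
Let $\mu\in\cX$ have a density $u$ on $Q$. Let $\eta\ge0$ and $f$ be integrable, with $\partial_tu=\frac12\Delta\eta-\dv f$. For all $k\ge1$,
\[
\cR_{M,\zeta}(\mu,\eta,f)\le\iint\zeta\eta\,\big((\zeta u)\wedge M\big)+k\iint(\zeta u-M)^++M\iint(\eta-k)^+ .
\]
\end{lemma}
\begin{proof}
Both sides are continuous under mollification in $x$, so we may use \eqref{Rid}. By Lemma \ref{LPsi}(b), the function $q=\Pi_M(\zeta u)-(\zeta u)\wedge M$ satisfies $0\le q\le M$ and $\int q\le\int(\zeta u-M)^+$. It remains to note that $\eta q\le kq+M(\eta-k)^+$.
\end{proof}

\section{Some properties of the controlled porous media equation}

In this section an {\bf initial datum} is a function $g\ge0$ on $\T$ with $\int g\le1$. It is convenient to allow a loss of mass.

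\begin{defi}
A {\bf path} from $g$ is a quadruple $(u,\eta,f,\lambda)$ of integrable functions on $Q$ such that $(u,\eta)\in\Gamma$ a.e., $\lambda\ge0$, and
\begin{equation}\label{weak}
\int g\,\psi(0)+\iint\Big(u\,\partial_t\psi+\tfrac12\eta\Delta\psi+f\cdot\nabla\psi-\lambda\psi\Big)=0
\end{equation}
for all smooth $\psi$ with $\psi(T)=0$. It is {\bf regular} if the four functions are bounded and $\eta\in L^2(0,T;H^1)$.

A {\bf step control} is a function $h$ on $Q$ which is smooth in $x$ and independent of $t$ on each interval of a finite partition of $[0,T]$. An {\bf $h$-solution} is a path with $\lambda=0$ and $f=\eta\nabla h$.
\end{defi}

For any path, $\int u(t)\le1$ and $\|\lambda\|_1\le1$. By mollification, \eqref{weak} extends to Lipschitz functions $\psi$ with bounded $\Delta\psi$.

Let $g$ be bounded, let $h$ be a step control, and let $\|g\|_\infty\le\ell\le\infty$. We consider the regularized problem
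\begin{equation}\label{Reg}
\partial_tu=\tfrac12\Delta\eta-\dv(\eta\nabla h)-\lambda,\quad\eta=\beta_n(u),\quad\lambda=\Lambda(u-\ell)^+,\quad u(0)=g .
\end{equation}
Here $\lambda=0$ if $\ell=\infty$; otherwise we require $\Lambda\ge b(\ell+1)\|\Delta h\|_\infty$. This equation is uniformly parabolic. It has a unique non-negative solution in $L^2(0,T;H^1)$ and obeys the comparison principle, see \cite{LSU,AL}. Since $\beta_n$ is bi-Lipschitz, an $H^{-1}$ estimate shows that $u$ and $\eta$ depend continuously in $L^2(Q)$ on $\nabla h\in L^\infty$.

If $\ell<\infty$, the constant $\ell+1$ is a supersolution, so $u\le\ell+1$. If $\ell=\infty$, the functions $\beta_n^{-1}(ce^{2h})$, $c>0$, are stationary solutions on each interval of the partition. By (B2), $u$ and $\eta$ are then bounded in terms of $\|g\|_\infty$, $\|h\|_\infty$ and the number of intervals, uniformly in $n$.

\begin{lemma}\label{Lapr}
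Let $(u,\eta,\lambda)$ solve \eqref{Reg}, and let $\cE=\frac12\iint\eta|\nabla h|^2$. With constants depending only on $\beta,d,T$:
\begin{enumerate}
\item[(a)] $\|\eta\|_1\le C(1+\cE)$, and $\iint_{\{u>M\}}(u+\eta)\le CM^{-\kappa}(1+\cE)$ for $M\ge r_1\vee1$. The same holds for regular paths of energy $\cE$ from bounded data.
\item[(b)] $\|\nabla(\eta\wedge k)\|_2^2\le Ck(1+\cE)$ for $k>0$.
\item[(c)] If $r_1\le\ell<\infty$, then $\|\lambda\|_1\log\big(c_1\ell^m/b(\|g\|_\infty)\big)\le\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The flux $f$ satisfies $\|f\|_1\le\frac12\|\eta\|_1+\cE$, and $\eta\le b(M)$ on $\{u\le M\}$. Lemma \ref{Ltail} with a large fixed $M$ bounds $\|\eta\|_1$, and then it gives the tail of $\eta$. On $\{M<u\le2M\}$ we have $u\le CM^{1-m}\eta$. A dyadic sum gives the tail of $u$.

(b) Testing with $\eta\wedge k$ gives $\frac12\|\nabla(\eta\wedge k)\|_2^2\le k+\iint\eta\nabla h\cdot\nabla(\eta\wedge k)$. Now use Young's inequality.

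(c) Put $b_0=b(\|g\|_\infty)$ and test with $\log^+(\eta/b_0)$. Its primitive in $u$ is non-negative and vanishes at time $0$, so
\[
\iint\lambda\log^+\frac\eta{b_0}\le\iint_{\{\eta>b_0\}}\Big(\nabla h\cdot\nabla\eta-\frac{|\nabla\eta|^2}{2\eta}\Big)\le\cE .
\]
Finally, $\eta\ge c_1\ell^m$ where $\lambda>0$.
\end{proof}

Since $\{\eta>b(M)\}\subset\{u>M\}$, part (a) makes $u$ and $\eta$ uniformly integrable when the energy is bounded. The next lemma says that monotonicity survives when $u$ and $\eta$ are evaluated at nearby points.

\begin{lemma}\label{Lmono}
Let $(u_n,\eta_n)$ solve \eqref{Reg} with $\beta_n$ and energies at most $E$. Let $(\bar u,\bar\eta)$ be integrable with values in $\Gamma$. Suppose that either all $u_n\le B$, or $\bar u\le B$. Put $z_n=u_n-\bar u$, $\omega_n=\eta_n-\bar\eta$ and
\[
\mathcal M_{n,\delta}=\int_0^T\!\!\int_\T\!\int_\T\big(\omega_n(t,x)\,z_n(t,x')\big)^-\,Y_\delta(x-x')\,dx\,dx'\,dt .
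\]
Then $\mathcal M_{n,\delta}\le C(1+E)$, with $C$ depending only on $B,\bar u,\bar\eta$. Moreover $\limsup_n\mathcal M_{n,\delta}\le\vartheta(\delta)$, where the function $\vartheta$ depends only on $E,B,\bar u,\bar\eta$ and $\vartheta(0+)=0$.
\end{lemma}
\begin{proof}
We omit $t$. The functions $w_n=u_n+\eta_n+\bar u+\bar\eta$ are uniformly integrable, and
\[
(\omega_n(x)z_n(x'))^-\le\eta_n(x)\bar u(x')+\bar\eta(x)u_n(x')\le(B+b(B))\big(w_n(x)+w_n(x')\big).
\]
This gives the first claim. The set where $w_n(x)\vee w_n(x')>k$ has measure $O(1/k)$ for $Y_\delta(x-x')\,dx\,dx'\,dt$. So its contribution tends to $0$ as $k\to\infty$, uniformly in $n$ and $\delta$. Off that set, $(\omega_n(x)z_n(x'))^-$ is at most
\[
(\omega_nz_n)^-(x')+k\,\big|\eta_n(x)\wedge k-\eta_n(x')\wedge k\big|+k\,|\bar\eta(x)-\bar\eta(x')| .
\]
The first term tends to $0$ uniformly there as $n\to\infty$, by (B1). The second has integral at most $C_k\sqrt\delta$, by Lemma \ref{Lapr}(b). The integral of the third tends to $0$ with $\delta$.
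\end{proof}

\begin{lemma}\label{Llim}
Fix $g,\ell,\Lambda$. Let $h_n$ be step controls on a common partition, converging to $h$ in $C^\infty(\T)$ on each interval. Along a subsequence, the solutions $(u_n,\eta_n,\lambda_n)$ of \eqref{Reg} converge weakly$^*$ in $L^\infty$, and the limit is a regular path $(u,\eta,\eta\nabla h,\lambda)$ from $g$.
\end{lemma}
\begin{proof}
The solutions are uniformly bounded, and $\nabla\eta_n$ is bounded in $L^2$ by Lemma \ref{Lapr}(b). So only $(u,\eta)\in\Gamma$ needs proof. Fix $(r,s)\in\Gamma$. Lemma \ref{Lmono} with $(\bar u,\bar\eta)=(r,s)$ gives
\[
\limsup_n\iint\big((\eta_n-s)(Y_\delta u_n-r)\big)^-\le\vartheta(\delta).
\]
By the equation and the Arzel\`a--Ascoli theorem, $Y_\delta u_n\to Y_\delta u$ uniformly. Hence the product converges weakly, and the bound holds for its limit. Let $\delta\to0$ and use \eqref{Minty}.
\end{proof}

We now introduce the dual equation. Let $w$ be smooth on $\T$, and put $A=\dv(e^{2w}\nabla\,\cdot)$ and $Y=(1-\delta A)^{-1}$. The operator $Y$ is symmetric and order preserving, and $Y1=1$. As $\delta\to0$ it tends strongly to the identity in $L^1(\T)$ and in $C(\T)$. Given $a\in L^\infty(Q)$ with $a\ge0$, a function $V$ with $|V|,|\nabla V|\le L_0$, and a smooth $\xi_T\ge0$, consider
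\begin{equation}\label{Dual}
-\partial_t\xi=\tfrac12\,a\,A\varphi+V\xi,\qquad\varphi=Y\xi,\qquad\xi(T)=\xi_T .
\end{equation}

\begin{lemma}\label{Ldual}
Problem \eqref{Dual} has a unique bounded solution. Both $\xi$ and $\varphi$ lie between $e^{-L_0T}\min\xi_T$ and $e^{L_0T}\max\xi_T$. With $C$ independent of $a$ and $\delta$,
\[
|A\varphi|\le C/\delta,\qquad\iint a\,|A\varphi|^2\le C .
\]
\end{lemma}
\begin{proof}
We have $A\varphi=(Y\xi-\xi)/\delta$. So \eqref{Dual} is a linear equation with bounded operators, solved by iteration, and variation of constants shows that it preserves order. This gives the pointwise bounds. Next, let
\[
\mathcal N=-\int\xi A\varphi=\int e^{2w}|\nabla\varphi|^2+\delta\int|A\varphi|^2 .
\]
Then $\mathcal N(T)\le\int e^{2w}|\nabla\xi_T|^2$ and $\mathcal N'=\int a|A\varphi|^2+2\int V\xi A\varphi$. Since $\xi=\varphi-\delta A\varphi$,
\[
\int V\xi A\varphi=-\int e^{2w}\nabla(V\varphi)\cdot\nabla\varphi-\delta\int V|A\varphi|^2\ge-C(1+\mathcal N).
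\]
Gronwall's lemma concludes the proof.
\end{proof}

By elliptic regularity, $\Delta\varphi$ is bounded, $\varphi(t)$ is bounded in $C^{1,1/2}(\T)$, and $t\mapsto\varphi(t)\in C^1(\T)$ is Lipschitz. These bounds depend on $\delta$, and the last one also on $\|a\|_\infty$.

The coefficient $a$ will be a regularized quotient. For $0<\gamma<1$ set
\[
a_\gamma(\omega,z)=\frac{|\omega|\wedge\gamma^{-1}}{|z|+\gamma}\le\gamma^{-2}.
\]
If $\omega,z\in L^1(Q)$, $q\in L^\infty(Q)$ and $a=a_\gamma(\omega,z)$, then
\begin{equation}\label{quot}
\iint|(\omega-az)q|\le\Big(\iint aq^2\Big)^{\frac12}\Big(\iint2\gamma|\omega|+8(\omega z)^-\Big)^{\frac12}+2\|q\|_\infty\iint_{\{|\omega|>1/\gamma\}}|\omega| .
\end{equation}
Indeed, $a|z|\le|\omega|$ and $a\gamma\le|\omega|$ everywhere. Where $|\omega|\le1/\gamma$ we have $|\omega-az|\le a\gamma+2a|z|1_{\{\omega z<0\}}$, and so $(\omega-az)^2\le a\,(2\gamma|\omega|+8(\omega z)^-)$.

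A first application is a comparison principle in the spirit of \cite{BC}, in which only one of the two solutions is assumed bounded.

\begin{prop}\label{Pcomp}
Let $(u,\eta)$ and $(\bar u,\bar\eta)$ be $h$-solutions from $g$ and $\bar g$, with $\bar u$ bounded. If $g\ge\bar g$ then $u\ge\bar u$, and if $g\le\bar g$ then $u\le\bar u$.
\end{prop}
\begin{proof}
The difference $z=u-\bar u$ has a weakly continuous, measure-valued version. It suffices to show that its sign is preserved on an interval $[t_0,t_1]$ where $h$ does not depend on time. Take $w=h$ and $\hat\omega=e^{-2h}(\eta-\bar\eta)$, so that $\partial_tz=\frac12A\hat\omega$. Solve \eqref{Dual} on $[t_0,t_1]$ with $V=0$, $a=a_\gamma(\hat\omega,Yz)$ and a smooth terminal value $\chi\ge0$. Then $\varphi\ge0$ and
\[
\langle z(t_1),Y\chi\rangle-\langle z(t_0),\varphi(t_0)\rangle=\frac12\int_{t_0}^{t_1}\!\!\int(\hat\omega-aYz)A\varphi .
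\]
By \eqref{quot} and Lemma \ref{Ldual}, the upper limit of the absolute value of the right-hand side as $\gamma\to0$ is at most $C\big(\iint(\hat\omega Yz)^-\big)^{1/2}$. Now
\[
(\hat\omega Yz)^-\le C(\eta Y\bar u+\bar\eta Yu)\le C(\eta+Yu),
\]
so this family is uniformly integrable as $\delta\to0$. It converges in measure to $(\hat\omega z)^-=0$. Since $Y\chi\to\chi$ uniformly, the claim follows.
\end{proof}

The following proposition is the key to the lower bound. It tracks an arbitrary path with a step control, at essentially no extra cost.

\begin{prop}\label{Psteer}
Let $(\bar u,\bar\eta,\bar f,\bar\lambda)$ be a path from $\bar g$ with finite energy $\bar\cE$. Let $g$ be a bounded initial datum, $L\ge1$, $\alpha>0$ and $\|g\|_\infty\vee r_1\le\ell\le\infty$. If $\ell=\infty$, assume that $\bar u$ is bounded. Then there are a step control $h$ and a regular path $(u,\eta,\eta\nabla h,\lambda)$ from $g$, with energy $\cE$, such that
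\begin{equation}\label{steer}
\cE+L\,D(u-\bar u)\le\bar\cE+2LT^2\big(\|g-\bar g\|_1+\|\lambda\|_1+\|\bar\lambda\|_1\big)+\alpha .
\end{equation}
If $\ell=\infty$ then $\lambda=0$. Otherwise the inequality of Lemma \ref{Lapr}(c) holds.
\end{prop}
\begin{proof}
Constants may depend on the data in the statement, but not on the parameters $\delta,\gamma,n$ introduced below. We use \eqref{Dual} with $A=\Delta$, $\xi_T=1$ and $L_0=2LT$.

\smallskip
{\it Step 1: a fixed point.} Fix $\delta$ and $\gamma$. Let $\mathcal C$ be the closed convex set of all $\varphi\in C(Q)$ with $|\log\varphi|\le2LT^2$. The solutions $\varphi$ of \eqref{Dual} with $0\le a\le\gamma^{-2}$ form a subset $\mathcal S$ of $\mathcal C$ which is relatively compact in $C([0,T];C^1(\T))$.

Let $S$ be the operator which samples a function on a fixed time grid and mollifies it in $x$, producing a step control. By compactness we may choose the grid and the mollifier so that
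\begin{equation}\label{Sop}
\|\nabla S\log\varphi-\nabla\log\varphi\|_\infty\le\gamma\qquad\text{for all }\varphi\in\mathcal S .
\end{equation}
If $\ell<\infty$, put $\Lambda=b(\ell+1)\sup_{\varphi\in\mathcal C}\|\Delta S\log\varphi\|_\infty$.

Fix $n$. Given $\varphi\in\mathcal C$, solve \eqref{Reg} with $h=S\log\varphi$, and set
\[
z=u-\bar u,\qquad\omega=\eta-\bar\eta,\qquad\hat z=Y_\delta(z/\varphi),\qquad\hat\omega=\omega/\varphi,
\]
\[
a=a_\gamma(\hat\omega,\hat z),\qquad V=-L\sum_j2^{-j}\Big(\iint ze_j\Big)e_j .
\]
Since $\|z\|_1\le2T$, we have $|V|,|\nabla V|\le L_0$. Solving \eqref{Dual} with these $a$ and $V$ produces a new element of $\mathcal S$.

This map $\mathcal C\to\mathcal S$ is continuous. Indeed, if the input converges uniformly, then $u$ and $\eta$ converge in $L^2$. So $a$ converges boundedly in measure and $V$ converges uniformly. By Gronwall's lemma $\xi$ converges in $C([0,T];L^2)$, and by compactness the output converges uniformly. Schauder's theorem gives a fixed point $\varphi$, which we use from now on.

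\smallskip
{\it Step 2: the Cole--Hopf identity.} Let $\psi=\log\varphi$. Then $\psi(T)=0$, $|\psi|\le2LT^2$ and $\Delta\psi=\Delta\varphi/\varphi-|\nabla\psi|^2$. We insert $\psi$ in \eqref{weak}, for the solution of \eqref{Reg} and for the given path, and subtract. Using
\[
\eta\nabla h\cdot\nabla\psi-\tfrac12\eta|\nabla\psi|^2=\tfrac12\eta|\nabla h|^2-\tfrac12\eta|\nabla h-\nabla\psi|^2,\qquad
\bar f\cdot\nabla\psi-\tfrac12\bar\eta|\nabla\psi|^2\le\frac{|\bar f|^2}{2\bar\eta},
\]
together with \eqref{Sop}, we obtain
\[
\cE+\iint\frac{z\,\partial_t\varphi+\frac12\omega\Delta\varphi}{\varphi}\le\bar\cE+2LT^2\big(\|g-\bar g\|_1+\|\lambda\|_1+\|\bar\lambda\|_1\big)+\frac{\gamma^2}2\|\eta\|_1 .
\]
Since $\partial_t\varphi=Y_\delta\partial_t\xi$, the integral on the left equals
\[
\frac12\iint(\hat\omega-a\hat z)\Delta\varphi-\iint\frac z\varphi\,Y_\delta(V\xi).
\]
As $V$ is Lipschitz in $x$, we have $|Y_\delta(V\xi)-V\varphi|\le C\sqrt\delta$. Moreover $-\iint zV=L\,D(z)$. Hence \eqref{steer} holds for the solution of \eqref{Reg}, with $\alpha$ replaced by
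\[
\mathrm{Err}=C\sqrt\delta+\frac{\gamma^2}2\|\eta\|_1+\frac12\iint|(\hat\omega-a\hat z)\Delta\varphi| .
\]

{\it Step 3: the error.} Because $\varphi$ is bounded above and below, $\iint(\hat\omega\hat z)^-\le C\mathcal M_{n,\delta}$. Lemma \ref{Lmono} applies, since either $u\le\ell+1$ or $\bar u$ is bounded. By Lemma \ref{Lapr}(a) and $|\omega|\le\eta\vee\bar\eta$,
\[
\|\hat\omega\|_1\le C(1+\cE),\qquad\iint_{\{|\hat\omega|>1/\gamma\}}|\hat\omega|\le o(1)\,(1+\cE)\quad\text{as }\gamma\to0,
\]
uniformly in $n,\delta,S,\Lambda$. We apply \eqref{quot} with $q=\Delta\varphi$, and Lemma \ref{Ldual}. Given $\delta\le\frac14$, we can then choose $\gamma$, independently of $n$, so that
\[
\mathrm{Err}\le C\sqrt\delta+\sqrt\delta\,(1+\cE)+C\,\mathcal M_{n,\delta}^{1/2}.
\]
Since $\mathcal M_{n,\delta}\le C(1+\cE)$, Step 2 yields $\cE\le C+\frac12\cE+C(1+\cE)^{1/2}$. So $\cE$ is bounded independently of $n$ and $\delta$. Lemma \ref{Lmono} now gives
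\[
\limsup_{n\to\infty}\mathrm{Err}\le C\sqrt\delta+C\vartheta(\delta)^{1/2}.
\]
We fix $\delta$ so that this is at most $\alpha$. This also fixes $\gamma$, $S$ and $\Lambda$.

\smallskip
{\it Step 4: the limit $n\to\infty$.} The controls belong to $S\log\mathcal C$, so they have a subsequence converging as in Lemma \ref{Llim}. That lemma provides a regular path. The quantities $\cE$, $D(u-\bar u)$ and $\|\lambda\|_1$ converge along the subsequence. Hence \eqref{steer} and Lemma \ref{Lapr}(c) pass to the limit.
\end{proof}

We can now prove the main result of this section.

\begin{theo}\label{Dens}
Let $\bar\mu\in\cX$ with $\bar\mu_0=\bar g\,dx$, and let $(\bar\eta,\bar f)\in\mathcal A(\bar\mu)$ have finite energy $\bar\cE$. Put $g_k=(\bar g\wedge k)/\|\bar g\wedge k\|_1$. There are $k_j\to\infty$, step controls $h_j$, and regular $h_j$-solutions $(u_j,\eta_j)$ from $g_{k_j}$, with energies $\cE_j$, such that
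\[
u_j\to\bar\mu\ \text{ in }\cX,\qquad\limsup_j\cE_j\le\bar\cE .
\]
Moreover, every $h_j$-solution from $g_{k_j}$ has density $u_j$ and energy $\cE_j$.
\end{theo}
\begin{proof}
Let $\bar u$ be the density of $\bar\mu$. Fix $L\ge1$ and $\alpha\in\,]0,1]$, and take $k$ so large that $2LT^2\|g_k-\bar g\|_1\le\alpha$. We use Proposition \ref{Psteer} twice.

First we apply it to $(\bar u,\bar\eta,\bar f,0)$, with $g=g_k$ and a finite $\ell$. This gives a regular path with density $\tilde u$, loss $\tilde\lambda$ and energy $\tilde\cE\le\bar\cE+2LT^2+2$. By Lemma \ref{Lapr}(c) we can take $\ell$ so large that $2LT^2\|\tilde\lambda\|_1\le\alpha$.

Then we apply it to this bounded path, with $g=g_k$ and $\ell=\infty$. We get a regular $h$-solution $(u,\eta)$. Adding the two inequalities,
\[
\cE+L\,D(u-\tilde u)+L\,D(\tilde u-\bar u)\le\bar\cE+5\alpha .
\]
In particular $D(u-\bar u)\le2(\bar\cE+5)/L$.

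We next modify $h$ so that it vanishes on the closed set $Z=\{t:u(t)\equiv1\}$. Keep finitely many components of $[0,T]\setminus Z$, including the one containing $0$ if there is one. At all other times replace $(u,\eta,h)$ by $(1,s_1,0)$, where $s_1\in\beta(1)$. The result is again a regular solution from $g_k$ with a step control, and its energy is not larger. By keeping enough components, we change $u$ as little as we like in $L^1(Q)$.

Now let $(u',\eta')$ be another $h$-solution from $g_k$. By Proposition \ref{Pcomp}, $u'=u$. Hence $\dv\big(e^{2h}\nabla(e^{-2h}(\eta'-\eta))\big)=0$, so $\eta'-\eta=c(t)e^{2h}$ for a.e.\ $t$. Consider such a $t$ with $c(t)\ne0$ and $\eta(t)\in H^1$. Both $\eta$ and $\eta'$ lie in $\beta(u)$. So, outside a null set, $u(t,x)<u(t,x')$ implies
\[
\eta(t,x')-\eta(t,x)\ge|c(t)|\min e^{2h}.
\]
The essential range of an $H^1$ function on $\T$ is an interval. Therefore $u(t)$ is constant, hence equal to $1$. For a.e.\ such $t$ we have $h(t)=0$, and so the two energies agree.

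Finally, let $L\to\infty$ and $\alpha\to0$ along sequences, with $k\to\infty$. By Lemma \ref{Lapr}(a) the $\eta_j$ are uniformly integrable. So are the fluxes, since the energies are bounded. Thus $(u_j)$ is equicontinuous and relatively compact in $\cX$. Since $D(u_j-\bar u)\to0$, it converges to $\bar\mu$.
\end{proof}

\section{The large deviations of the particle system}

Throughout this section $\eps\to0$ and $N\eps^d\to\infty$. All statements also hold along subsequences of $N$. We consider probabilities $\tilde P_N\ll P_N$ under which
\[
dX^i_t=\sigma^i_t\,(dB^i_t+\theta^i_t\,dt),
\]
where the $B^i$ are independent Brownian motions. We assume that
\[
\cE_N:=\frac1{2N}\sum_i\int_0^T|\theta^i_t|^2dt
\]
has finite expectation. We write $\mu^N$ also for the measure $\mu^N_t(dx)dt$, and introduce three further measures on $Q$:
\[
y^N=\frac1N\sum_i\frac{\delta_{X^i_t}}{v^i_t}\,dt,\qquad
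\nu^N=\frac1N\sum_i(\sigma^i_t)^2\delta_{X^i_t}\,dt,\qquad
f^N=\frac1N\sum_i\sigma^i_t\theta^i_t\,\delta_{X^i_t}\,dt .
\]
Put $u^N=J_\eps*\mu^N$ and $v=J_\eps*u^N$, so that $v^i_t=v(t,X^i_t)$. Then $\|f^N\|\le\cE_N+\frac12\|\nu^N\|$. Moreover,
\begin{equation}\label{dom}
\mu^N\le My^N\quad\text{and}\quad\nu^N\le b(M)\,y^N\qquad\text{on }\{v\le M\}.
\end{equation}

The first lemma holds for every configuration. It is where the form $K_\eps=J_\eps*J_\eps$ is essential.

\begin{lemma}\label{Ly}
We have $y^N_t(\T)\le1$ and $J_\eps*y^N_t\le C$. For continuous $\zeta\ge0$ on $Q$, $\int\zeta\,dy^N\le\iint\zeta+o(1)$, with a deterministic $o(1)$.
\end{lemma}
\begin{proof}
Fix $t$ and $\chi\in C(\T)$. At each $X^i_t$, the Cauchy--Schwarz inequality gives
\[
(J_\eps*\chi)^2\le v\cdot J_\eps*(\chi^2/u^N),
\]
where the quotient is read as $0$ on $\{u^N=0\}$. Dividing by $Nv^i_t$ and summing over $i$, we get $\int(J_\eps*\chi)^2dy^N_t\le\int\chi^2$. Taking $\chi=1$ and $\chi=\sqrt{\zeta(t,\cdot)}$ gives the first and the last claim.

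Since $J*J(0)>0$, we can tile $\T$ by cubes of side comparable to $\eps$ such that $K_\eps(x-x')\ge c\eps^{-d}$ whenever $x,x'$ lie in the same cube. Each cube has $y^N_t$-mass at most $\eps^d/c$. The decay of $J$ then bounds $J_\eps*y^N_t$.
\end{proof}

We shall also use the wider kernel $\Theta(x)=c(1+|x|^2)^{-d}$, normalized to have integral one, and its rescaled periodization $\Theta_\eps$. It satisfies
\begin{equation}\label{Theta}
K_\eps\le C\Theta_\eps,\qquad\Theta_\eps(x)\le C\Theta_\eps(x+x')\quad\text{for }|x'|\le\eps .
\end{equation}

\begin{lemma}\label{LIto}
Let $(\rho,\eta,f)$ be the convolution of $(\mu^N,\nu^N,f^N)$ with $J_\eps$ or with $\Theta_\eps$. Then
\[
\iint\zeta\,\eta\,\Pi_M(\zeta\rho)\le\cR_{M,\zeta}(\rho,\eta,f)+\frac{C_\zeta}{N\eps^d}\|\nu^N\|+\mathsf m_N,
\]
where $\tilde\E\,\mathsf m_N=0$ and $\tilde\E\,\mathsf m_N^2\le C_{M,\zeta}\,\tilde\E\|\nu^N\|/N$.
\end{lemma}
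\begin{proof}
Let $k_\eps$ be the kernel. It\^o's formula gives
\[
d\rho=\big(\tfrac12\Delta\eta-\dv f\big)dt-\frac1N\sum_i\sigma^i\,\nabla k_\eps(\cdot-X^i)\cdot dB^i .
\]
We have $\|\zeta\nabla k_\eps(\cdot-x)\|_{-1}^2\le C_\zeta\|k_\eps\|_2^2\le C_\zeta\eps^{-d}$. So the quadratic variation of $\zeta\rho$ in $H^{-1}$ is at most $C_\zeta\|\nu^N\|/(N\eps^d)$.

Now sum the upper bound of Lemma \ref{LPsi}(c) for $\zeta\rho$ over a partition of $[0,T]$, and let the mesh tend to zero. The drift produces the same terms as in \eqref{Rid}. The martingale produces
\[
\mathsf m_N=\frac2N\sum_i\int_0^T\sigma^i\,\big(k_\eps*\nabla(\zeta\phi)\big)(X^i)\cdot dB^i,\qquad\phi=G\Pi_M(\zeta\rho),
\]
and $\nabla(\zeta\phi)$ is bounded by Lemma \ref{LPsi}(b).
\end{proof}

\begin{lemma}\label{Lbound}
Suppose $\tilde\E\|f^N\|\le C(1+\tilde\E\|\nu^N\|)$ for all $N$. Then $\tilde\E\|\nu^N\|$ is bounded. Moreover, for large $M$ and uniformly in $N$,
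\[
\tilde\E\,(\mu^N+\nu^N)(\{v>M\})\le CM^{-\kappa}.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{LIto} with $\Theta_\eps$ and $\zeta=1$. By Lemma \ref{LPsi}(b),
\[
\tilde\E\iint_{\{\rho>M\}}\eta\le CM^{-1/d}\big(1+\tilde\E\|\nu^N\|\big).
\]
By \eqref{Theta}, there is $C'$ such that $v^i_t>C'M$ forces $\rho(t,\cdot)>M$ on the ball of radius $\eps$ around $X^i_t$. In that case $\Theta_\eps*1_{\{\rho>M\}}(t,X^i_t)\ge c$. Hence
\[
\tilde\E\,\nu^N(\{v>C'M\})\le CM^{-1/d}\big(1+\tilde\E\|\nu^N\|\big).
\]
On the other hand, $\nu^N(\{v\le M\})\le b(M)T$ by \eqref{dom} and Lemma \ref{Ly}. Since $\tilde\E\|\nu^N\|$ is finite, a large fixed $M$ bounds it uniformly, and the tail of $\nu^N$ follows. On $\{M<v\le2M\}$ we have $\mu^N\le CM^{1-m}\nu^N$, and a dyadic sum gives the tail of $\mu^N$.
\end{proof}

The next proposition replaces the usual superexponential estimate.

\begin{prop}\label{Pclos}
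Suppose $\sup_N\tilde\E\,\cE_N<\infty$. Then the laws of $(\mu^N,\nu^N,f^N,\cE_N)$ under $\tilde P_N$ are tight. For every limit point $(\mu,\nu,f,\cE_\infty)$, almost surely, $\nu$ and $f$ have densities $\eta$ and $f$ with
\[
(\eta,f)\in\mathcal A(\mu),\qquad\cE(\eta,f)\le\cE_\infty .
\]
\end{prop}
\begin{proof}
Lemma \ref{Lbound} applies. To work in a Polish space, we regard $f^N$ as an element of a Sobolev space of large negative order. Its total variation is controlled by $\cE_N$ and $\|\nu^N\|$.

\smallskip
{\it Step 1: tightness and the equation.} For smooth $\chi$ and $U=[t,t']\times\T$,
\[
\int\chi\,d(\mu^N_{t'}-\mu^N_t)=\frac12\int_U\Delta\chi\,d\nu^N+\int_U\nabla\chi\cdot df^N
\]
up to the increment of a martingale whose bracket is at most $C\|\nu^N\|/N$. Moreover,
\[
\nu^N(U)\le b(M)(t'-t)+\nu^N(\{v>M\}),\qquad|f^N|(U)^2\le2\,\cE_N\,\nu^N(U).
\]
This gives tightness, and $\partial_t\mu=\frac12\Delta\nu-\dv f$ in the limit.

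By \eqref{dom} and Lemmas \ref{Ly} and \ref{Lbound}, the singular parts of $\mu_t\,dt$ and $\nu$ have expected mass at most $CM^{-\kappa}$ for every large $M$. So these measures have densities $u$ and $\eta$. For continuous vector fields $w$,
\[
\int w\cdot df^N-\frac12\int|w|^2d\nu^N\le\cE_N .
\]
Passing to the limit and taking the supremum over $w$ shows that $f\ll\nu$ and $\cE(\eta,f)\le\cE_\infty$. It remains to prove that $(u,\eta)\in\Gamma$ a.e.

\smallskip
{\it Step 2: monotonicity for the particles.} Fix $(r,s)\in\Gamma$, $R\ge r\vee1$, $M\ge1$ and a smooth $\zeta:Q\to[0,1]$. For each particle,
\[
\big((\sigma^i_t)^2v^i_t-s\big)\big(v^i_t\wedge R-r\big)\ge0 .
\]
Multiply by $\zeta^2(t,X^i_t)/(Nv^i_t)$, sum over $i$ and integrate in time. Since $(v\wedge R)\,y^N\ge1_{\{v\le R\}}\mu^N$, Lemma \ref{Ly} gives
\[
r\int\zeta^2d\nu^N+s\int\zeta^2d\mu^N-rs\iint\zeta^2\le\int\zeta^2(v\wedge R)\,d\nu^N+s\,\mu^N(\{v>R\})+o(1).
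\]
On the right we use
\[
v\wedge R\le J_\eps*(u^N\wedge M)+R\wedge\big(J_\eps*(u^N-M)^+\big).
\]
Let $\eta^N=J_\eps*\nu^N$. The first term contributes at most
\[
\iint\zeta^2(u^N\wedge M)\,\eta^N+C_\zeta\,\eps M\|\nu^N\|,
\]
and $\zeta\,(u^N\wedge M)\le\Pi_M(\zeta u^N)$ by Lemma \ref{LPsi}(b). With Lemma \ref{LIto} we arrive at
\begin{equation}\label{pre}
r\int\zeta^2d\nu^N+s\int\zeta^2d\mu^N-rs\iint\zeta^2\le\cR_{M,\zeta}(u^N,\eta^N,J_\eps*f^N)+Z^N_{R,M}+o(1).
\end{equation}
Here $o(1)$ tends to zero in probability, and
\[
Z^N_{R,M}=s\,\mu^N(\{v>R\})+\int R\wedge\big(J_\eps*(u^N-M)^+\big)\,d\nu^N
\]
does not depend on $\zeta$.

By \eqref{dom} and Lemma \ref{Ly}, the last integral is at most
\[
R\,\nu^N(\{v>k\})+Cb(k)\,\|(u^N-M)^+\|_1
\]
for every $k$. For the same reasons, $\|(u^N-M)^+\|_1\le\mu^N(\{v>M/C\})$. So Lemma \ref{Lbound} gives
\begin{equation}\label{Zsmall}
\lim_{R\to\infty}\ \limsup_{M\to\infty}\ \sup_N\tilde\E\,Z^N_{R,M}=0 .
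\end{equation}

{\it Step 3: the limit.} Along a further subsequence, $Z^N_{R,M}$ converges in law jointly with the other variables, to some $Z_{R,M}$. We pass to the limit in \eqref{pre}, using the continuity of $\cR_{M,\zeta}$, and then apply Lemma \ref{LR}. Almost surely, for all integers $k$ and all $\zeta$ in a countable dense family,
\[
\iint\zeta^2(r\eta+su-rs)\le\iint\zeta\eta\big((\zeta u)\wedge M\big)+k\iint(\zeta u-M)^++M\iint(\eta-k)^++Z_{R,M}.
\]
By dominated convergence this holds for every measurable $\zeta$ with values in $[0,1]$. Take the indicator function of $\{u\le M,\ (\eta-s)(u-r)<0\}$ and let $k\to\infty$. We obtain
\[
\iint_{\{u\le M\}}\big((\eta-s)(u-r)\big)^-\le Z_{R,M}.
\]
Take expectations, let $M\to\infty$ and then $R\to\infty$. By \eqref{Zsmall}, $(\eta-s)(u-r)\ge0$ a.e., almost surely. We conclude with \eqref{Minty}, using countably many points $(r,s)$.
\end{proof}

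\begin{proof}[Proof of Theorem \ref{Main}]
We start with a consequence of Proposition \ref{Pclos}. Let $A_N$ be events with $\limsup-\frac1N\log P_N(A_N)\le c<\infty$, and let $\tilde P_N=P_N(\,\cdot\,|A_N)$. Then $\Ent(\tilde P_N|P_N)=-\log P_N(A_N)$, so Lemma \ref{Lent}(a) puts us in the setting of Proposition \ref{Pclos}. Hence the laws of $\mu^N$ under $\tilde P_N$ are tight. By Lemma \ref{Lent} and Fatou's lemma, every limit point satisfies
\begin{equation}\label{cond}
(\eta,f)\in\mathcal A(\mu)\ \text{ a.s.},\qquad\E\big[\Ent(\mu_0|u_0)+\cE(\eta,f)\big]\le c .
\end{equation}

{\it Upper bound.} Let $F$ be closed and put $c=-\limsup\frac1N\log P_N(\mu^N\in F)$. We may assume $c<\infty$. Take $A_N=\{\mu^N\in F\}$, along a subsequence realizing the upper limit. The limit $\mu$ lies in $F$ almost surely, so \eqref{cond} gives $\inf_FI\le c$.

\smallskip
{\it Lower bound.} Let $O$ be open, $\bar\mu\in O$ with $I(\bar\mu)<\infty$, and $\alpha>0$. Then $\bar\mu_0$ has a density $\bar g$. By dominated convergence, $\Ent(g_k|u_0)\to\Ent(\bar g|u_0)$. So Theorem \ref{Dens} provides a bounded probability density $g$, a step control $h$, and an $h$-solution from $g$ with density $u$ and energy $\cE$, such that
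\[
u\in O,\qquad\Ent(g|u_0)+\cE\le I(\bar\mu)+\alpha .
\]
All $h$-solutions from $g$ have this density and this energy.

Put $\theta^i_t=\sigma^i_t\nabla h(t,X^i_t)$, which is bounded for fixed $N$, and define
\[
\frac{d\tilde P_N}{dP_N}=\prod_i\frac g{u_0}(X^i_0)\ \exp\Big(\sum_i\int_0^T\theta^i_t\cdot dW^i_t-N\cE_N\Big).
\]
Then $f^N=\nabla h\,\nu^N$ and $\cE_N=\frac12\int|\nabla h|^2d\nu^N$. By Lemma \ref{Lbound}, $\tilde\E\|\nu^N\|$ is bounded, and so is $\tilde\E\,\cE_N$. Hence Proposition \ref{Pclos} applies.

In any limit, $\mu_0=g\,dx$ by the law of large numbers. Also $\nu$ is absolutely continuous and $\nabla h$ is continuous except at finitely many times. So $f=\eta\nabla h$ and $\cE_\infty=\frac12\iint\eta|\nabla h|^2$, and the limit is an $h$-solution from $g$. Therefore $\mu^N\to u$ and $\cE_N\to\cE$ in $\tilde P_N$-probability. It follows that
\[
\frac1N\log\frac{d\tilde P_N}{dP_N}=\frac1N\sum_i\log\frac g{u_0}(X^i_0)+\cE_N+\frac1N\sum_i\int_0^T\theta^i_t\cdot dB^i_t
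\]
converges in $\tilde P_N$-probability to $\Ent(g|u_0)+\cE$. Since $\tilde P_N(\mu^N\in O)\to1$, we get
\[
\liminf\frac1N\log P_N(\mu^N\in O)\ge-I(\bar\mu)-\alpha .
\]

{\it Level sets.} Let $I(\mu^{(j)})\le c$ for all $j$. By the lower bound there are $N_j\uparrow\infty$ such that the event $\{\operatorname{dist}(\mu^{N_j},\mu^{(j)})<1/j\}$ has probability at least $e^{-N_j(c+1/j)}$. Condition on these events. Tightness shows that a subsequence of $(\mu^{(j)})$ converges to some $\mu$, and \eqref{cond} gives $I(\mu)\le c$. The same argument with a constant sequence and $c=I(\mu)$ shows that the infimum in Definition \ref{Drate} is attained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
1. The upper bound with $F=\cX$ gives $\inf I=0$, and by compactness $I$ has a zero. Since the infimum in Definition \ref{Drate} is attained, the zeros of $I$ are exactly the $h$-solutions from $u_0$ with $h=0$, that is, the distributional solutions of \eqref{PME}.

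Let $u$ be one of them. Lemma \ref{Llim} provides a bounded solution $u^{(k)}$ from $u_0\wedge k$, and Proposition \ref{Pcomp} gives $u\ge u^{(k)}$. The mass of $u^{(k)}$ tends to $1$, so $u=\lim_ku^{(k)}$ in $L^1(Q)$. This proves uniqueness. As the level sets of $I$ are compact, $\inf I>0$ outside any open neighbourhood of $u$, and the upper bound applies.

2. Apply Theorem \ref{Dens} on $[t_0,T]$. For large $j$, the initial datum of $u_j$ dominates $g\wedge e_c$. The pair $(g\wedge e_c,0)$ is a bounded stationary $h$-solution for every $h$. So $u_j\ge g\wedge e_c$ by Proposition \ref{Pcomp}, and this passes to the limit in $\cX$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.W. Alt, S. Luckhaus, {\it Quasilinear elliptic-parabolic differential equations.} Math. Z. {\bf 183}, 311--341 (1983).

\bibitem{BJ} P. B\'antay, I.M. J\'anosi, {\it Avalanche dynamics from anomalous diffusion.} Phys. Rev. Lett. {\bf 68}, 2058--2061 (1992).

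\bibitem{BR20} V. Barbu, M. R\"ockner, {\it From nonlinear Fokker--Planck equations to solutions of distribution dependent SDE.} Ann. Probab. {\bf 48}, 1902--1920 (2020).

\bibitem{BR23} V. Barbu, M. R\"ockner, {\it Uniqueness for nonlinear Fokker--Planck equations and for McKean--Vlasov SDEs: the degenerate case.} J. Funct. Anal. {\bf 285}, 109980 (2023).

\bibitem{BRR} V. Barbu, M. R\"ockner, F. Russo, {\it Probabilistic representation for solutions of an irregular porous media type equation: the degenerate case.} Probab. Theory Related Fields {\bf 151}, 1--43 (2011).

\bibitem{BCR} N. Belaribi, F. Cuvelier, F. Russo, {\it A probabilistic algorithm approximating solutions of a singular PDE of porous media type.} Monte Carlo Methods Appl. {\bf 17}, 317--369 (2011).

\bibitem{BKL} O. Benois, C. Kipnis, C. Landim, {\it Large deviations from the hydrodynamical limit of mean zero asymmetric zero range processes.} Stochastic Process. Appl. {\bf 55}, 65--89 (1995).

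\bibitem{BlRR} Ph. Blanchard, M. R\"ockner, F. Russo, {\it Probabilistic representation for solutions of an irregular porous media type equation.} Ann. Probab. {\bf 38}, 1870--1900 (2010).

\bibitem{BIR} L. Bondi, E. Issoglio, F. Russo, {\it Interacting particles in random irregular media.} arXiv:2610.39903.

\bibitem{BC} H. Brezis, M. Crandall, {\it Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$.} J. Math. Pures Appl. {\bf 58}, 153--163 (1979).

\bibitem{BDF} A. Budhiraja, P. Dupuis, M. Fischer, {\it Large deviation properties of weakly interacting processes via weak convergence methods.} Ann. Probab. {\bf 40}, 74--102 (2012).

\bibitem{CDM} S. Conti, G. Dolzmann, S. M\"uller, {\it The div-curl lemma for sequences whose divergence and curl are compact in $W^{-1,1}$.} C. R. Math. Acad. Sci. Paris {\bf 349}, 175--178 (2011).

\bibitem{DG} D. Dawson, J. G\"artner, {\it Large deviations from the McKean--Vlasov limit for weakly interacting diffusions.} Stochastics {\bf 20}, 247--308 (1987).

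\bibitem{DSVZ} A. Dembo, M. Shkolnikov, S.R.S. Varadhan, O. Zeitouni, {\it Large deviations for diffusions interacting through their ranks.} Comm. Pure Appl. Math. {\bf 69}, 1259--1313 (2016).

\bibitem{FG} B. Fehrman, B. Gess, {\it Non-equilibrium large deviations and parabolic-hyperbolic PDE with irregular drift.} Invent. Math. {\bf 234}, 573--636 (2023).

\bibitem{FGH} B. Fehrman, B. Gess, D. Heydecker, {\it Matching large deviation bounds of the zero-range process in the whole space.} arXiv:2507.23452.

\bibitem{Fl} W.H. Fleming, {\it Exit probabilities and optimal stochastic control.} Appl. Math. Optim. {\bf 4}, 329--346 (1978).

\bibitem{GH1} B. Gess, D. Heydecker, {\it The porous medium equation: large deviations and gradient flow with degenerate and unbounded diffusion.} arXiv:2303.11289.

\bibitem{GH2} B. Gess, D. Heydecker, {\it The porous medium equation: multiscale integrability in large deviations.} arXiv:2602.09547.

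\bibitem{GS} B. Gustafsson, M. Sakai, {\it Properties of some balayage operators, with applications to quadrature domains and moving boundary problems.} Nonlinear Anal. {\bf 22}, 1221--1245 (1994).

\bibitem{JM} B. Jourdain, S. M\'el\'eard, {\it Propagation of chaos and fluctuations for a moderate model with smooth initial data.} Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 34}, 727--766 (1998).

\bibitem{KP} I. Kim, S. Park, {\it Convergence of particle systems to the porous medium equation in the full moderate interaction regime.} arXiv:2612.15945.

\bibitem{KOV} C. Kipnis, S. Olla, S.R.S. Varadhan, {\it Hydrodynamics and large deviation for simple exclusion processes.} Comm. Pure Appl. Math. {\bf 42}, 115--137 (1989).

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, {\it Linear and quasi-linear equations of parabolic type.} Amer. Math. Soc., 1968.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, {\it Mean field games.} Jpn. J. Math. {\bf 2}, 229--260 (2007).

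\bibitem{Le} C. L\'eonard, {\it Girsanov theory under a finite entropy condition.} S\'eminaire de Probabilit\'es XLIV, Lecture Notes in Math. {\bf 2046}, 429--465, Springer, 2012.

\bibitem{Oe} K. Oelschl\"ager, {\it A law of large numbers for moderately interacting diffusion processes.} Z. Wahrsch. Verw. Gebiete {\bf 69}, 279--322 (1985).

\bibitem{PS} M. Pierre, D. Schmitt, {\it Blowup in reaction-diffusion systems with dissipation of mass.} SIAM Rev. {\bf 42}, 93--106 (2000).

\bibitem{Ta} L. Tartar, {\it Compensated compactness and applications to partial differential equations.} Heriot-Watt Symposium, Vol. IV, 136--212, Pitman, 1979.

\bibitem{Tr} D. Trevisan, {\it Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients.} Electron. J. Probab. {\bf 21}, no. 22 (2016).

\bibitem{Va} J.L. V\'azquez, {\it The porous medium equation. Mathematical theory.} Oxford University Press, 2007.

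\end{thebibliography}
\end{document}
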